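\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\title{Exotic Dehn twists and non-displaceability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Symp}{\mathit{Symp}}
\newcommand{\id}{\mathit{id}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Seidel showed that the cotangent bundle of an exotic sphere has a symplectic automorphism which preserves the end of one fibre, and which has infinite order up to isotopies with that property. We give a short proof, without Floer cohomology, gradings or Maslov indices. Its only input from symplectic topology is that the zero-section of a cotangent bundle cannot be displaced.
\end{abstract}

\section{Introduction}

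Take a closed connected oriented $n$-manifold $L$, and let $\theta$ be the canonical one-form on $M = T^*L$. Denote by $\Symp(M)$ the group of symplectic automorphisms $\phi$ for which $\phi^*\theta - \theta$ is compactly supported. Choose $q \in L$, and let $K$ be the sphere at infinity of the fibre $F = T_q^*L$. The subgroup
\begin{equation}
\Symp^K(M) \subset \Symp(M)
\end{equation}
is defined by asking that $\phi(F)$ and $F$ should coincide, as oriented submanifolds, outside a compact set. As usual, $\pi_0$ refers to smooth isotopies $(\psi_t)$ for which the forms $\psi_t^*\theta - \theta$ are supported in a common compact set.

\begin{theorem}[Seidel \cite{seidel}] \label{th:main}
If $L$ is an exotic sphere of dimension $n \neq 4$, the group $\pi_0(\Symp^K(M))$ has an element of infinite order.
\end{theorem}

Here ``exotic'' means homotopy equivalent but not diffeomorphic to $S^n$. For $n \neq 4$, this forces $n \geq 7$.

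Seidel constructs such an element in two ways. In each case, he computes the shift of gradings that it induces, and then appeals to the isotopy invariance of graded Lagrangian Floer cohomology. Another route is provided by Cant, Hedicke and Kilgore \cite{chk}, who generalize a result of \cite{ccdr}. They prove that if a positive Legendrian loop extends to an exact loop of Lagrangian fillings, the wrapped Floer cohomology of the filling vanishes; that is known not to happen for a cotangent fibre. We keep Seidel's first automorphism, but detect it by means of the following classical fact alone.

\begin{theorem}[Hofer \cite{hofer}, Laudenbach--Sikorav \cite{laudenbach-sikorav}] \label{th:zero-section}
Let $N$ be a closed manifold, and $\Phi$ the time-one map of a compactly supported Hamiltonian isotopy of $T^*N$. Then $\Phi(N) \cap N \neq \emptyset$.
\end{theorem}

The proof in \cite{laudenbach-sikorav} is finite-dimensional, so Theorem \ref{th:main} becomes independent of the theory of holomorphic curves. The idea is that a trivialization of some power of the automorphism would give a loop in $\Symp(M)$ whose Hamiltonian, along the moving fibre, is bounded below at all times and grows linearly at some times. From such a loop, we displace the zero-section of $T^*(L \times S^1)$. Section \ref{sec:spheres} recalls the metric from which the automorphism is built, Section \ref{sec:cotangent} applies Theorem \ref{th:zero-section} to loops, and Section \ref{sec:geodesic} completes the proof.

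{\em Attributions.} The metric is due to Weinstein. The use of suspension and Lagrangian intersections to exclude positive loops comes from Eliashberg and Polterovich \cite{ep}. Testing a non-negative isotopy against graphs of functions is in the spirit of the generating function arguments in \cite{cfp, cn}. Moving all critical points of a function into a small ball is a standard way of passing from intersections with the zero-section to intersections with a fibre; compare \cite{gromov, lalonde-sikorav}. The contribution of this note is to combine these devices into a proof of Theorem \ref{th:main}.

\section{Homotopy spheres\label{sec:spheres}}

The following is Weinstein's construction \cite[Appendix C]{besse}.

\begin{lemma} \label{th:metric}
Let $L$ be a homotopy sphere of dimension $n \geq 6$, and $q \in L$. There is a metric for which every unit speed geodesic starting at $q$ is back at $q$ at time $4$. The map from initial to final velocities is an orientation-preserving diffeomorphism of the unit sphere in $T_qL$.
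\end{lemma}

\begin{proof}
By the $h$-cobordism theorem \cite{milnor}, $L$ is the union of two unit balls $B_\pm \subset \bR^n$, glued along radial collars by a diffeomorphism $f: \partial B_- \rightarrow \partial B_+$, with $q$ the centre of $B_-$. Identify the complement of the two centres with $(0,2) \times S^{n-1}$, by sending $(r,v)$ to $rv \in B_-$ if $r \leq 1$, and to $(2-r)f(v) \in B_+$ if $r \geq 1$. Let $\gamma$ be the round metric on $S^{n-1}$. Choose a smooth family of metrics $\gamma_r$, equal to $r^2\gamma$ near $r = 0$ and to $(2-r)^2 f^*\gamma$ near $r = 2$. Then $dr^2 + \gamma_r$ is Euclidean near both centres, hence extends to $L$. The curves on which $v$ is constant minimize length, so they are geodesics. Thus, the geodesic leaving $q$ with velocity $v$ crosses the other centre at time $2$ with velocity $-f(v)$, and reaches $q$ at time $4$ with velocity $-f^{-1}(-f(v))$. This map of $v$ has degree $+1$.
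\end{proof}

\section{Cotangent bundles\label{sec:cotangent}}

In this section, $L$ is any closed simply-connected Riemannian manifold of dimension $n \geq 2$. Write $|x|$ for the length of a covector $x \in M$.

Given an isotopy $(\psi_t)$ in $\Symp(M)$, fix $R \geq 1$ such that $\psi_t^*\theta = \theta$ on $\{|x| \geq R\}$ for all $t$. That subset is connected, and $H^1(M;\bR) = 0$. Hence there are unique functions $A_t$, vanishing for $|x| \geq R$, such that $\psi_t^*\theta - \theta = dA_t$. They depend smoothly on $t$. Set
\begin{equation} \label{eq:g}
G_t(x) = \theta(\partial_t \psi_t(x)) - \partial_t A_t(x).
\end{equation}
This is the Hamiltonian of the isotopy, evaluated at $\psi_t(x)$, but we will only use the formula. Note that $G_t = 0$ on any time interval where the isotopy is stationary.

\begin{lemma} \label{th:vanishing}
On any time interval where $\psi_t \in \Symp^K(M)$, one has $G_t(x) = 0$ for all $x \in F$ with $|x| \geq R$.
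\end{lemma}

\begin{proof}
On $\{|x| \geq R\}$, the map $\psi_t$ preserves $\theta$, and therefore the Liouville vector field. This means that $\psi_t(cx) = c\,\psi_t(x)$ for $c \geq 1$. If $x \in F$, the left hand side lies in $F$ for large $c$, so $\psi_t(x) \in F$. Hence $\partial_t\psi_t(x)$ is tangent to $F$, on which $\theta$ vanishes.
\end{proof}

Now let $S^1 = \bR/2\bZ$. We call a smooth loop $(\psi_t)_{t \in S^1}$ in $\Symp(M)$ contractible if it can be deformed to the constant loop at $\id$ through a smooth family of loops (again with a common $R$).

\begin{lemma} \label{th:intersection}
Let $(\psi_t)$ be a contractible loop, and $g(y,t) = g_t(y)$ a smooth function on $L \times S^1$. Then there are $x \in F$, $y \in L$ and $t \in S^1$ such that
\begin{equation} \label{eq:intersection}
\psi_t(x) = dg_t(y), \qquad G_t(x) + \partial_t g_t(y) = 0.
\end{equation}
\end{lemma}

\begin{proof}
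Take $N = L \times S^1$. Write points of $T^*N = M \times S^1 \times \bR$ as $(x,t,\xi)$, so that the canonical one-form is $\Theta = \theta + \xi\,dt$. The suspension of the loop is the diffeomorphism
\begin{equation}
\Psi(x,t,\xi) = (\psi_t(x),\, t,\, \xi - G_t(x))
\end{equation}
of $T^*N$. By \eqref{eq:g}, it preserves $\Theta$ up to an exact form:
\begin{equation} \label{eq:exact}
\Psi^*\Theta = \psi_t^*\theta + \theta(\partial_t\psi_t)\,dt + (\xi - G_t)\,dt = \Theta + dA, \quad \text{where } A(x,t) = A_t(x).
\end{equation}
Let $\Lambda$ be the preimage under $\Psi$ of the graph of $dg$. Solutions of \eqref{eq:intersection} correspond to points of $\Lambda$ with $x \in F$ and $\xi = 0$. Suppose that there are none. Then the projection of the compact set $\Lambda \cap \{\xi = 0\}$ to $L$ misses $q$, hence also an open ball $V$ around $q$. Take a Morse function $m$ on $L$, and move its finitely many critical points into $V$ by a diffeomorphism. After multiplying $m$ by a large constant, we have $|dm| > \max_\Lambda |x|$ on $L \setminus V$. Consider $m$ as a function on $N$. The graph of $dm$ is then contained in $\{\xi = 0\}$, and is disjoint from $\Lambda$.

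Let $\Psi_s$, $s \in [0,1]$, be the suspensions of the loops in a contraction, with $\Psi_0 = \id$ and $\Psi_1 = \Psi$. Writing $T_g$ for fibrewise translation by $dg$, set
\begin{equation}
\Phi_s = T_{-sm} \circ \Psi_s^{-1} \circ T_{sg}.
\end{equation}
Then $\Phi_0 = \id$, and $\Phi_1(N) = T_{-m}(\Lambda)$ is disjoint from $N$. By \eqref{eq:exact}, each $\Phi_s^*\Theta - \Theta$ is exact, so $(\Phi_s)$ is a Hamiltonian isotopy. Cutting off its Hamiltonian outside a neighbourhood of the compact set $\bigcup_s \Phi_s(N)$ yields a contradiction to Theorem \ref{th:zero-section}.
\end{proof}

\section{Construction via geodesic flow\label{sec:geodesic}}

Let $L$ be as in Theorem \ref{th:main}, with the metric from Lemma \ref{th:metric}. Take a smooth function $h$ with $h(r) = 0$ near $r = 0$, and $h(r) = r$ for $r \geq 1$. Let $(\phi_s)$ be the Hamiltonian flow of $h(|x|)$. It preserves $|x|$, and moves base points in $L$ with bounded speed. On $\{|x| \geq 1\}$ it is the unit speed geodesic flow, which preserves $\theta$ and satisfies
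\begin{equation} \label{eq:positive}
\theta(\partial_s\phi_s(x)) = |x|.
\end{equation}
By Lemma \ref{th:metric}, the map $\rho = \phi_4$ belongs to $\Symp^K(M)$. Up to rescaling the metric, this is the automorphism from \cite[Section 6]{seidel}.

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that $\rho^k = \phi_{4k}$ is isotopic to the identity in $\Symp^K(M)$, for some $k \geq 1$. Choose a function $u$ on $L$ with $u(q) = 0$ and $|du(q)| > 1$. Since base points move with bounded speed, there is an $\epsilon > 0$ such that
\begin{equation} \label{eq:small-time}
\phi_s(F) \text{ lies over } \{y \in L : |du(y)| > 1\} \quad \text{for } 0 \leq s \leq \epsilon.
\end{equation}

{\em The loop.} For $t \in [0,\frac12]$, set $\psi_t = \phi_{\sigma(t)}$. Here $\sigma$ is a smooth nondecreasing function going from $0$ to $4k$, constant near both endpoints, and such that $\sigma \leq \epsilon$ and $\sigma' = 1$ on some nonempty open interval $J \subset (0,\frac12)$. For $t \in [\frac12,1]$, let $\psi_t$ be an isotopy from $\rho^k$ to $\id$ in $\Symp^K(M)$, stationary near both endpoints. Fix $\delta > 0$ such that $\psi_t = \id$ for $t \in [0,\delta] \cup [1-\delta,1]$. Finally, retrace this path by setting $\psi_{-t} = \psi_t$. The outcome is a smooth loop parametrized by $S^1 = \bR/2\bZ$. It is contractible, through the loops $t \mapsto \psi_{s\chi(t)}$ for $s \in [0,1]$, where $\chi: S^1 \rightarrow [0,1]$ is obtained from $|t|$, $t \in [-1,1]$, by slightly rounding off its two corners.

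For $x \in F$ with $|x| \geq R$, \eqref{eq:positive} and Lemma \ref{th:vanishing} say that
\begin{equation} \label{eq:at-infinity}
G_t(x) = \begin{cases} \sigma'(t)\,|x| & t \in [0,\frac12], \\ 0 & t \in [\frac12,1]. \end{cases}
\end{equation}
In particular, $G$ is bounded below on $F \times [0,1]$. It is also bounded on the compact set of those $(x,t)$ for which $\psi_t(x)$ lies on the zero-section. Let $-C \leq 0$ be a lower bound on both sets.

{\em The test function.} Choose smooth functions $a,b: S^1 \rightarrow \bR$ such that
\begin{itemize}
\item $a = 1$ on $[0,1]$, and $a = 0$ on $[-1+\delta,-\delta]$;
\item $b' > 0$ outside $J$, and $b' > -1$ everywhere.
\end{itemize}
Fix $\lambda \geq R$ so large that $\lambda b' > C$ on the compact set $S^1 \setminus J$. Apply Lemma \ref{th:intersection} to $g_t(y) = \lambda(a(t)u(y) + b(t))$. This yields $x \in F$, $y \in L$ and $t \in S^1$ with
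\begin{equation}
\psi_t(x) = \lambda a(t)\, du(y), \qquad G_t(x) + \lambda a'(t) u(y) + \lambda b'(t) = 0.
\end{equation}
The term $\lambda a'(t)u(y)$ vanishes: if $a'(t) \neq 0$, then $\psi_t = \id$, so $y = q$ and $u(y) = 0$. Therefore,
\begin{equation} \label{eq:final}
G_t(x) = -\lambda b'(t).
\end{equation}

Suppose first that $t \notin J$. Then \eqref{eq:final} implies $G_t(x) < -C$. This is impossible for $t \in [0,1]$, because $x \in F$. It is impossible for $t \in [-1+\delta,-\delta]$, because there $a(t) = 0$, so that $\psi_t(x)$ lies on the zero-section. At all remaining times the loop is stationary, and $G_t = 0$.

Suppose now that $t \in J$. By \eqref{eq:small-time}, $|x| = |\psi_t(x)| = \lambda|du(y)| > \lambda \geq R$. Hence \eqref{eq:at-infinity} applies, and gives $G_t(x) = |x| > \lambda > -\lambda b'(t)$. This again contradicts \eqref{eq:final}. We conclude that $[\rho] \in \pi_0(\Symp^K(M))$ has infinite order.
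\end{proof}

\begin{remark}
The retracing, and with it the function $a$, only serve to make the loop contractible. Both can be omitted if one replaces Theorem \ref{th:zero-section} by Gromov's theorem \cite{gromov} that every closed exact Lagrangian submanifold of $T^*N$ meets the zero-section, since Lemma \ref{th:intersection} then holds for all loops.
\end{remark}

\end{document}
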